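\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\bs}{\backslash}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rk}{rk}
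\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mob}{mob}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Corollary}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp asymptotics of the analytic torsion]{Sharp and uniform asymptotics of the analytic torsion for compact locally symmetric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics of the analytic torsion of a compact locally symmetric orbifold uniformly over all strongly acyclic representations, with the optimal exponent in the remainder. For hyperbolic orbifolds this exponent is the systole. We deduce exponential growth of torsion in the cohomology of cocompact arithmetic groups with elliptic elements, and we show that strong acyclicity cannot be dropped in general.
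\end{abstract}

\maketitle

\section{Introduction}

By the Cheeger--M\"uller theorem, the analytic torsion of an acyclic local system of lattices on a closed odd-dimensional manifold is an alternating product of orders of cohomology groups. This makes it possible to detect torsion in the cohomology of arithmetic groups, either along towers of subgroups \cite{BV} or for a fixed group and growing coefficients \cite{MM,MP3}. The second approach needs the asymptotics of the analytic torsion as a function of the highest weight.

These asymptotics are known along rays $\lambda+m\omega$ whose direction $\omega$ is not fixed by the Cartan involution $\theta$. Manifolds were treated by M\"uller \cite{Mu2}, M\"uller and Pfaff \cite{MP1,MP2}, and Bismut, Ma and Zhang \cite{BMZ}. For compact hyperbolic orbifolds and $\omega=(1,\dots,1)$, Fedosova \cite{Fe} proved
\begin{equation}\label{old}
\log T_\Ob(\tau(m))=PI(m)+PE(m)+O(e^{-Cm})
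\end{equation}
with an unspecified $C>0$. Here $PI$ is a polynomial and $PE$ is a pseudopolynomial, that is, a finite sum of terms $c\,m^je^{im\phi}$ with $\phi\in\R$. Liu \cite{Liu} extended \eqref{old} to compact locally symmetric orbifolds. These results depend on a spectral gap that grows with $m$. They do not cover a family such as $\Sym^{m+1}\otimes\overline{\Sym}{}^m$ for $\SL_2(\C)$, whose gap stays bounded. Our goal is to remove the restriction to rays and to find the best constant $C$.

Let $G$ be a connected linear real reductive group with compact centre $Z(G)$, let $X=G/K$ be its symmetric space, and let $\Ob=\Gamma\bs X$ with $\Gamma\subset G$ discrete and cocompact. We consider irreducible finite-dimensional representations $\tau$ with $\tau\not\cong\tau\circ\theta$; these are strongly acyclic in the sense of \cite{BV}. Put $\delta(G)=\rk G-\rk K$. If $\delta(G)=0$ there is no such $\tau$, and if $\delta(G)\ge2$ the torsion is trivial. So we assume throughout that $\delta(G)=1$. Then $\dim X=2q+1$, and $\fg$ has exactly one simple ideal $\fg_0$ with $\delta=1$. If $\tau=\tau_\lambda$ has highest weight $\lambda$, we put
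$$ s(\tau)=\tfrac12|\lambda-\theta\lambda|,\qquad \|\tau\|=\text{the length of the $\fg_0$-component of }\lambda+\rho .$$
Our main result is the following.

\begin{Th}\label{main}
There are constants $\ell_\Gamma,\eta,h,C>0$, independent of $\tau$, such that for every irreducible $\tau\not\cong\tau\circ\theta$
$$\log T_\Ob(\tau)=I(\tau)+E(\tau)+R(\tau),\qquad |R(\tau)|\le C\,\frac{\dim\tau}{\|\tau\|^{\eta}}\;e^{-\ell_\Gamma s(\tau)} .$$
Here $I(\tau)$ and $E(\tau)$ are the sums of the explicit terms \eqref{Egamma} over the central and over the remaining elliptic conjugacy classes of $\Gamma$. Moreover:
\begin{enumerate}
\item[(i)] If $s(\tau)\ge h$, then $R(\tau)$ is the absolutely convergent sum \eqref{series} over closed geodesics.
\item[(ii)] The exponent $\ell_\Gamma$ is the length of a closed geodesic, and it is optimal in every direction. That is, for every dominant weight $\omega\ne\theta\omega$ there is a dominant weight $\lambda$ with
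$$\limsup_{m\to\infty}\,|R(\tau_{\lambda+m\omega})|\,e^{\ell_\Gamma s(\tau_{\lambda+m\omega})}>0 .$$
\end{enumerate}
\end{Th}

Along a ray, $I$ and $E$ become the terms $PI$ and $PE$ of \eqref{old}. In the setting of \cite{Fe} the optimal constant is as follows.

\begin{Th}\label{hyp}
Let $G=\Spin(1,2n+1)$, $n\ge1$, and give $\HH^{2n+1}$ curvature $-1$. Then $\ell_\Gamma$ is the systole of $\Ob$, the least translation length of a hyperbolic element of $\Gamma$. If $\tau(m)$ has highest weight $(m+\tau_1,\dots,m+\tau_{n+1})$, then
$$R(\tau(m))=O\big(m^{n(n-1)/2}e^{-\ell_\Gamma m}\big).$$
For the ray $(m,\dots,m)$ and every $\Gamma$, the remainder is not $o(e^{-\ell_\Gamma m})$.
\end{Th}

For the comparison with the $L^2$-torsion we use the condition
\begin{equation}\tag{$*$}\label{star}
\text{every elliptic element of $\Gamma$ that centralises $\fg_0$ is central in $G$.}
\end{equation}
It holds if $\fg$ is simple, if $\Gamma$ is torsion free, or if $\Gamma$ is an arithmetic subgroup of a $\mathbb Q$-simple group.

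\begin{Corollary}\label{ratio}
Assume \eqref{star}. Uniformly over all irreducible $\tau\not\cong\tau\circ\theta$ that are trivial on $\Gamma\cap Z(G)$,
$$\log T_\Ob(\tau)=\log T^{(2)}_\Ob(\tau)+O(\dim\tau),\qquad (-1)^q\log T_\Ob^{(2)}(\tau)\asymp\|\tau\|\dim\tau .$$
In particular $\log T_\Ob(\tau)/\log T^{(2)}_\Ob(\tau)=1+O(\|\tau\|^{-1})$.
\end{Corollary}

The motivation in \cite{Fe} was the growth of torsion for groups with elliptic elements. That application was left open there, for want of a comparison with the Reidemeister torsion. We prove it for all strongly acyclic coefficients.

\begin{Th}\label{growth}
Assume \eqref{star}. Let $V$ be a real representation of $G$, trivial on $\Gamma\cap Z(G)$, such that $V\otimes\C=\bigoplus_i\tau_i$ with irreducible $\tau_i\not\cong\tau_i\circ\theta$. Let $L\subset V$ be a $\Gamma$-invariant lattice. Then
$$\sum_{j=0}^{\dim X}(-1)^{j+1}\log|H^j(\Gamma,L)|=\sum_i\log T_\Ob^{(2)}(\tau_i)+O(\rk L),$$
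with a constant independent of $V$ and $L$. Hence there are $c,C>0$ such that some $j\equiv q+1\pmod 2$, $j\le \dim X$, satisfies
$$\log|H^j(\Gamma,L)|\ge c\sum_i\|\tau_i\|\dim\tau_i-C\rk L .$$
\end{Th}

M\"uller and Pfaff \cite[\S1]{MP2} ask whether their asymptotic formula extends to $\lambda=\theta\lambda$. Once compact factors are allowed it does not, so the range of Theorem \ref{main} cannot be enlarged in this generality.

\begin{Proposition}\label{counter}
There are a torsion-free cocompact lattice in $\SL_2(\C)\times\SU(2)$ and a dominant weight $\lambda=\theta\lambda$ such that $\tau_{m\lambda}$ is acyclic for all odd $m$, and $\log T_\Ob(\tau_{m\lambda})\ge e^m$ for infinitely many odd $m$.
\end{Proposition}

We do not settle the case $\lambda=\theta\lambda$ for groups without compact factors. Remark \ref{wall} reduces it to a question about eigenvalues in $(0,1)$.

\begin{remark}
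Formulas expressing the torsion through Selberg zeta functions go back to Fried \cite{Fr}; for the present coefficients see Shen \cite{Sh}. The series in Theorem \ref{main}(i) is of this kind. For symmetric powers on hyperbolic $3$-manifolds it appears in \cite{Mu2}, where the exponent can be read off. The elliptic terms were computed along rays in \cite{Fe,Liu}. What we add is the uniformity in $\tau$, the optimality of the exponent, Theorem \ref{growth} and Proposition \ref{counter}.
\end{remark}

Here is the plan of the proof. Like \cite{Liu,Sh}, we evaluate the orbital integrals in the Selberg trace formula by Bismut's formula \cite{Bi}. This gives $I(\tau)$ and $E(\tau)$ exactly, and it shows that $R(\tau)$ is the Mellin transform of the non-elliptic part $H(t,\tau)$ of the heat trace. If $s(\tau)$ is large, we integrate term by term. If $s(\tau)$ is bounded, we use the geometric side up to a time of order $\log\|\tau\|$ and the spectral side afterwards. This requires the main new estimate, Theorem \ref{count}: in a bounded spectral window, only $O(\dim\tau)$ eigenvalues contribute to the torsion.

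\subsection*{Structure of the article.}
Section \ref{prelim} contains notation and the results we quote. We count eigenvalues in Section \ref{counting}. In Section \ref{asymp} we prove Theorems \ref{main} and \ref{hyp} and Corollary \ref{ratio}, and in Section \ref{cohom} we prove Theorem \ref{growth}. Both sections use computations that are deferred to Section \ref{tech}. Appendix \ref{app} contains the proof of Proposition \ref{counter}.

\section{Preliminaries}\label{prelim}

Constants $c,C>0$ may depend on $G$, $\Gamma$ and the metric, but never on $\tau$.

\subsection{Lie groups.}
Let $\fg=\fk\oplus\fp$ be the Cartan decomposition. The metric on $X$ comes from an invariant form $B$ on $\fg$, which is $\theta$-invariant, positive on $\fp$ and negative on $\fk$. Let $\Omega$ be its Casimir element. Passing to a finite cover of $G$ and to the preimage of $\Gamma$ does not change the torsion. We may therefore assume that $G$ is the product of a compact torus and a real form of a simply connected complex semisimple group. The simple real Lie algebras with $\delta=1$ are $\mathfrak{sl}_3(\R)$ and $\mathfrak{so}(a,b)$ with $ab>1$ odd; see \cite{BV,MP2}.

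\subsection{Lie algebras.}
Let $\ft\subset\fk$ be a Cartan subalgebra and $\TT=\exp\ft$. The centraliser $\fa$ of $\ft$ in $\fp$ is a line, and $\fh=\ft\oplus\fa$ is a Cartan subalgebra of $\fg$. We identify the Euclidean space $i\ft\oplus\fa$ with its dual, fix a unit vector $\ee\in\fa$, and write
$$\mu=\mu_\ft+s(\mu)\,\ee .$$
Let $\Phi$, $W$, $\eps$ and $P$ be the root system, the Weyl group, its sign character and the weight lattice. No root vanishes on $\ft$, so we can fix a $\theta$-stable positive system $\Phi^+$. Its half-sum $\rho$ lies in $P\cap i\ft$.

Counted with multiplicity, the restrictions of the positive roots to $\ft$ form the union of $\Phi_\fk^+$ and $\Phi_\fp^+$, the positive weights of $\fk/\ft$ and of $\fp/\fa$. A pair of roots $\alpha\ne\theta\alpha$ contributes the same weight to both. The same holds in every $\theta$-stable reductive subalgebra containing $\fh$. We have $|\Phi_\fp^+|=q$. Let $\rho_\fk$ be the half-sum of $\Phi_\fk^+$.

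For a subsystem $\Psi$ with Weyl group $W_\Psi$, put $\Psi^+=\Psi\cap\Phi^+$ and
$$\varpi_\Psi(\mu)=\prod_{\alpha\in\Psi^+}\langle\alpha,\mu\rangle,\qquad \sh_\alpha(Z)=e^{\alpha(Z)/2}-e^{-\alpha(Z)/2}.$$
The roots orthogonal to $\ee$ form a subsystem $\Phi_M$, with associated $W_M$, $\varpi_M$ and $\rho_M$.

\subsection{Representations.}
For $\tau=\tau_\lambda$ put $\Lambda=\lambda+\rho$ and $s_w=s_w(\Lambda)=|s(w\Lambda)|$. Weyl's dimension formula and integrality give
\begin{equation}\label{dim}
\dim\tau=c\prod_{\alpha\in\Phi^+}|\langle w\Lambda,\alpha\rangle|,\qquad |\langle w\Lambda,\alpha\rangle|\ge c\qquad(w\in W).
\end{equation}
Since $\Lambda$ and $\theta\Lambda$ are both dominant, $|w\Lambda-\theta w\Lambda|\ge|\Lambda-\theta\Lambda|$. Thus
\begin{equation}\label{smin}
s(\tau)=|s(\Lambda)|=\min_{w\in W}s_w .
\end{equation}
As $\lambda-\theta\lambda\in P$, there is $s_*>0$ with $s(\tau)\ge s_*$ whenever $\tau\not\cong\tau\circ\theta$.

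Let $\chi$ be the character of the virtual representation $\sum_p(-1)^pp\,\bigwedge^p\fp^*\otimes V_\tau$ of $K$. For $k\in K$ the sum $\sum_p(-1)^pp\Tr\bigwedge^p(k)$ is the derivative of $\det(1-xk|_\fp)$ at $x=1$. It vanishes if $k$ fixes a plane in $\fp$, and it equals $-\det(1-k|_{\fp/\fa})$ for $k\in\TT$. By Weyl's character formula,
\begin{equation}\label{chi}
\chi(e^Z)=(-1)^{q+1}\,\frac{\prod_{\beta\in\Phi_\fp^+}\sh_\beta(Z)}{\prod_{\beta\in\Phi_\fk^+}\sh_\beta(Z)}\sum_{w\in W}\eps(w)e^{w\Lambda(Z)},\qquad Z\in\ft_\C .
\end{equation}

\subsection{Analytic torsion.}
We give the flat orbibundle of $\tau$ its admissible metric \cite{MaMu}. Its $p$-forms are the $K$-invariants in $C^\infty(\Gamma\bs G)\otimes\bigwedge^p\fp^*\otimes V_\tau$, and by Kuga's lemma
$$\Delta_p(\tau)=|\Lambda|^2-|\rho|^2-\Omega .$$
Put $K(t,\tau)=\sum_p(-1)^pp\Tr e^{-t\Delta_p(\tau)}$. Then
\begin{equation}\label{defT}
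\log T_\Ob(\tau)=\frac12\frac{d}{dz}\Big(\frac1{\Gamma(z)}\int_0^\infty t^{z-1}K(t,\tau)\,dt\Big)\Big|_{z=0},
\end{equation}
where zero eigenvalues, if any, are omitted. The next lemma is a quantitative form of \cite[Lemma 4.1]{BV}.

\begin{Lemma}\label{gap}
We have $\Delta_p(\tau)\ge s(\tau)^2$ for all $p$.
\end{Lemma}

\begin{proof}
Let $\mathcal S$ be the spin module of $\fp$. It is self-dual, its weights are $\frac12\sum_{\Phi^+_\fp}\pm\beta$, and $\bigwedge\fp_\C^*$ is a multiple of $\mathcal S\otimes\mathcal S$. If an irreducible $\pi\subset L^2(\Gamma\bs G)$ contributes to $\Delta_p(\tau)$, then $\pi\otimes\mathcal S$ and $V_\tau^*\otimes\mathcal S$ share a $\fk$-type, say of highest weight $\mu$. Parthasarathy's inequality \cite[II.6]{BW} states that $\pi(\Omega)\le|\mu+\rho_\fk|^2-|\rho|^2$.

Now $-(\mu+\rho_\fk)$ is the restriction to $\ft$ of the sum of a weight of $\tau$ and a vector $\frac12\sum_{\Phi^+}\pm\alpha$. This sum lies in the convex hull of $W\Lambda$. So $|\mu+\rho_\fk|^2\le|\Lambda|^2-s(\tau)^2$ by \eqref{smin}.
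\end{proof}

\subsection{Selberg trace formula.}
Each $\gamma\in\Gamma$ is conjugate in $G$ to an element $e^au$ with $a\in\fp$, $u\in K$ and $\Ad(u)a=a$. Its translation length is $\ell(\gamma)=|a|$, and it is elliptic if $a=0$. Only finitely many conjugacy classes have $\ell(\gamma)$ below a given bound.

Let $G_\gamma$ be the centraliser, with Lie algebra $\fg(\gamma)=\fk(\gamma)\oplus\fp(\gamma)$. Haar measures on $G$ and $G_\gamma$ give mass one to the maximal compact subgroups and induce the Riemannian measures on the symmetric spaces. With $v(\gamma)=\vol(\Gamma_\gamma\bs G_\gamma)$, the trace formula reads
\begin{equation}\label{STF}
K(t,\tau)=\sum_{\{\gamma\}}v(\gamma)\,O_\gamma(t),
\end{equation}
where $O_\gamma(t)$ is the orbital integral of the corresponding alternating sum of heat kernels on $X$.

Let $\fz$ be the centraliser of $a$ in $\fg$. Let $\fk^\perp$ and $\fp^\perp$ be the orthogonal complements of $\fk(\gamma)$ in $\fz\cap\fk$ and of $\fp(\gamma)$ in $\fz\cap\fp$. Put $D(\gamma)=|\det(1-\Ad\gamma)_{\fg/\fz}|^{1/2}$. Bismut's formula \cite[Theorem 6.1.1]{Bi}, applied to $e^{t(\Omega+|\rho|^2)}$, gives
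\begin{equation}\label{bismut}
O_\gamma(t)=\frac{e^{-t|\Lambda|^2-\ell(\gamma)^2/4t}}{D(\gamma)(4\pi t)^{\dim\fg(\gamma)/2}}\int_{i\fk(\gamma)}j_\gamma(y)\,\chi(ue^y)\,e^{-|y|^2/4t}\,dy,
\end{equation}
$$j_\gamma(y)=\frac{\widehat A(\ad y|_{\fp(\gamma)})}{\widehat A(\ad y|_{\fk(\gamma)})}\left[\frac{\det(1-\Ad(ue^y))_{\fk^\perp}}{\det(1-\Ad u)_{\fk^\perp\oplus\fp^\perp}\,\det(1-\Ad(ue^y))_{\fp^\perp}}\right]^{1/2}.$$
Here $\widehat A(x)=\det^{1/2}\frac{x/2}{\sinh(x/2)}$, and the square roots are analytic and positive at $y=0$.

\subsection{$L^2$-torsion.}\label{L2}
The $L^2$-torsion $T^{(2)}_\Ob(\tau)$ is defined by \eqref{defT} with $K(t,\tau)$ replaced by $\vol(\Ob)O_1(t)$. Under \eqref{star}, the subgroup of $\Gamma$ acting trivially on $X$ is $\Gamma\cap Z(G)$. If $\tau$ is trivial on this subgroup, then $\vol(\Ob)O_1(t)$ is the contribution of the central elements to \eqref{STF}.

\section{Counting eigenvalues uniformly in the weight}\label{counting}

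Write $K(t,\tau)=\sum_jm_je^{-tx_j}$ with distinct $x_j$ and nonzero integers $m_j$. By Lemma \ref{gap}, $x_j\ge s(\tau)^2$.

\begin{Th}\label{count}
There are $C,N>0$ such that for every irreducible $\tau$ and every $r\ge1$
$$\sum_{x_j\le r^2}|m_j|\le Cr^N\dim\tau .$$
\end{Th}

We bound multiplicities by a Hilbert--Schmidt norm, as in \cite{DW}. The point is to choose the support of the test function so that no power of the weight is lost, even when $\lambda$ is close to a wall.

\begin{proof}
\emph{Step 1: reduction to one $K$-type.}
Decompose $\chi$ into irreducible characters of $K$, with multiplicities $n_\mu$. By \eqref{chi} we have $\sum|n_\mu|\le2^q|W|$. Moreover, $n_\mu\ne0$ implies
\begin{equation}\label{mu}
\mu+\rho_\fk=\Lambda'_\ft+\xi\quad\text{with }\Lambda'\in W\Lambda,\quad \xi=\tfrac12\sum_{\beta\in\Phi_\fp^+}\pm\beta .
\end{equation}
Fix such a $\mu$. Complex conjugation on $L^2(\Gamma\bs G)$ commutes with $\Omega$ and exchanges the $K$-types $V_\mu$ and $V_\mu^*$. So it suffices to bound the dimension of the following space $\mathcal L\subset L^2(\Gamma\bs G)$. It is spanned by those $K$-highest weight vectors of weight $\mu$ that are eigenvectors of $|\Lambda|^2-|\rho|^2-\Omega$ with eigenvalue at most $r^2$. We may assume $\mathcal L\ne0$.

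\emph{Step 2: derivatives in each direction.}
Split $\fp$ orthogonally into $\fa$ and $\TT$-invariant planes with weights $\pm\beta$, $\beta\in\Phi_\fp^+$. Let $X_\beta,X_\beta'$ be orthonormal bases of these planes. Let $f\in\mathcal L$ be a unit vector. The Casimir element of $\fk$ acts on $f$ by $|\mu+\rho_\fk|^2-|\rho_\fk|^2$. Hence, using \eqref{mu},
\begin{align*}
\|\ee f\|^2+\sum_\beta\big(\|X_\beta f\|^2+\|X'_\beta f\|^2\big)&\le r^2-|\Lambda|^2+|\rho|^2+|\mu+\rho_\fk|^2-|\rho_\fk|^2\\
&\le r^2+C-s(\Lambda')^2+\sum_\beta|\langle\mu,\beta\rangle| .
\end{align*}
The bracket $[X_\beta,X_\beta']$ lies in $\ft$ and acts on $f$ by $\pm i\langle\mu,\beta\rangle$. Therefore
$$|\langle\mu,\beta\rangle|\le2\|X_\beta f\|\,\|X_\beta'f\|\le\|X_\beta f\|^2+\|X'_\beta f\|^2 .$$
Subtracting these lower bounds from the previous inequality, we obtain
\begin{equation}\label{deriv}
|s(\Lambda')|\le Cr,\qquad\|\ee f\|\le Cr,\qquad\|X_\beta f\|^2+\|X'_\beta f\|^2\le Cr^2+|\langle\mu,\beta\rangle| .
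\end{equation}

\emph{Step 3: the test function.}
Let $\mathcal B\subset\fp$ be the box centred at $0$ with half-side $\epsilon/r$ in the direction $\ee$, and half-side $\epsilon(r^2+|\langle\mu,\beta\rangle|)^{-1/2}$ in the directions $X_\beta$ and $X'_\beta$. Let $\mathsf R$ be the right regular representation. By \eqref{deriv}, for a small fixed $\epsilon$ we have
$$\|\mathsf R(e^A)f-f\|\le\|Af\|\le\tfrac12\|f\|\qquad(A\in\mathcal B,\ f\in\mathcal L).$$
Let $\mathrm{Jac}\ge1$ be the Jacobian of $\exp\colon\fp\to X$, and let $v_\mu\in V_\mu$ be a unit highest weight vector. Define
$$\varphi(e^Ak)=\frac{1_{\mathcal B}(A)}{\vol(\mathcal B)\,\mathrm{Jac}(A)}\,\dim V_\mu\cdot\overline{\langle kv_\mu,v_\mu\rangle}.$$
By Schur orthogonality, $\|\varphi\|_2^2\le\dim V_\mu/\vol(\mathcal B)$, and $\mathsf R(\varphi)f$ is the mean of $\mathsf R(e^A)f$ over $\mathcal B$. So $\|\mathsf R(\varphi)f\|\ge\frac12\|f\|$ on $\mathcal L$.

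The support of $\varphi$ lies in a fixed compact set. Hence the kernel $\sum_\gamma\varphi(x^{-1}\gamma y)$ of $\mathsf R(\varphi)$ has a bounded number of nonzero terms at each point, and $\|\mathsf R(\varphi)\|_{HS}^2\le C\|\varphi\|_2^2$. It follows that
$$\dim\mathcal L\le Cr\dim V_\mu\prod_{\beta\in\Phi_\fp^+}\big(r^2+|\langle\mu,\beta\rangle|\big)\le Cr^{2q+1}\prod_{\alpha\in\Phi^+}\big(1+|\langle\Lambda'_\ft,\alpha\rangle|\big).$$
In the last step we used \eqref{mu} and the dimension formula for $K$. By \eqref{deriv} and \eqref{dim}, each factor of the last product is at most $Cr|\langle\Lambda',\alpha\rangle|$. Now \eqref{dim} proves the theorem.
\end{proof}

In particular $\sum_j|m_j|e^{-x_j}\le C\dim\tau$, and so
\begin{equation}\label{Klarge}
|K(t,\tau)|\le C\dim\tau\cdot e^{-(t-1)s(\tau)^2},\qquad t\ge1 .
\end{equation}

\section{Analytic and $L^2$-torsion}\label{asymp}

For $\gamma\in\TT\exp\fa$ let $\Phi_\gamma$ be the root system of $\fg(\gamma)$, with associated $W_\gamma$, $\varpi_\gamma$ and $\rho_\gamma$. For $\mu\in P$ put
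$$\chi_\mu(e^U)=\sum_{w\in W_M}\eps(w)e^{w\mu(U)}\Big/\prod_{\alpha\in\Phi_M^+}\sh_\alpha(U),\qquad U\in\ft .$$
This is a function on $\TT$, because the restriction of $\rho-\rho_M$ to $\ft$ is a weight of $\TT$. It depends only on $\mu_\ft$. It is zero or, up to sign, a character of dimension $|\varpi_M(\mu)|/\varpi_M(\rho_M)$. The following proposition is proved in Section \ref{tech}.

\begin{Proposition}\label{orb}
We have $O_\gamma(t)=0$ unless $\gamma$ is conjugate into $\TT\exp\fa$. If $\gamma\in\TT$, then
\begin{equation}\label{orbell}
O_\gamma(t)=c_\gamma\sum_{w\in W}\eps(w)e^{w\Lambda}(\gamma)\int_\R\varpi_\gamma\big((w\Lambda)_\ft+i\nu\ee\big)e^{-t(\nu^2+s_w^2)}d\nu .
\end{equation}
If $\gamma=e^au$ with $0\ne a\in\fa$ and $u\in\TT$, then
\begin{equation}\label{orbhyp}
O_\gamma(t)=\frac{\kappa_\gamma}{|W_M|D(\gamma)}\,\frac{e^{-\ell(\gamma)^2/4t}}{\sqrt{4\pi t}}\sum_{w\in W}\eps(w)\chi_{w\Lambda}(u)\,e^{-ts_w^2}.
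\end{equation}
The constants $c_\gamma$ and $\kappa_\gamma$, given in \eqref{consts}, are independent of $\tau$ and $t$, and $(-1)^{q+1}c_1>0$. The $\kappa_\gamma$ take finitely many values. For $X=\HH^{2n+1}$ they all equal $(-1)^{n+1}$.
\end{Proposition}

From now on we represent each contributing class by a fixed element of $\TT\exp\fa$. Write $K(t,\tau)=K_{\rm ell}(t,\tau)+H(t,\tau)$, where $K_{\rm ell}$ is the finite sum over the elliptic classes in \eqref{STF}, the central ones included.

For an even polynomial $Q$ and $\sigma>0$,
$$\frac{d}{dz}\Big(\frac1{\Gamma(z)}\int_0^\infty t^{z-1}\int_\R Q(i\nu)e^{-t(\nu^2+\sigma^2)}d\nu\,dt\Big)\Big|_{z=0}=-2\pi\int_0^\sigma Q(x)\,dx .$$
Indeed, for $Q=x^{2k}$ the left side is $(-1)^k\Gamma(k+\frac12)\Gamma(-k-\frac12)\sigma^{2k+1}$. The polynomial $\varpi_\gamma(\mu_\ft+x\ee)$ is even in $x$, since $\Phi_\gamma^+$ is $\theta$-stable. So for $s(\tau)>0$ an elliptic class contributes to \eqref{defT} the term
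\begin{equation}\label{Egamma}
E_\gamma(\tau)=-\pi\,v(\gamma)c_\gamma\sum_{w\in W}\eps(w)e^{w\Lambda}(\gamma)\int_0^{s_w}\varpi_\gamma\big((w\Lambda)_\ft+x\ee\big)dx .
\end{equation}
We define $I(\tau)$ and $E(\tau)$ as the sums of \eqref{Egamma} over the central and the non-central elliptic classes. For central $\gamma$ we have $E_\gamma(\tau)=e^\lambda(\gamma)E_1(\tau)$.

\begin{Lemma}\label{size}
We have $(-1)^qE_1(\tau)\asymp\|\tau\|\dim\tau$, and $|E_\gamma(\tau)|\le C\|\tau\|\max_w|\varpi_\gamma(w\Lambda)|$ for every elliptic $\gamma$.
\end{Lemma}

\begin{proof}
For regular $\mu$ put
\begin{equation}\label{J}
J_\gamma(\mu)=\frac1{|W_\gamma|}\sum_{w\in W_\gamma}\int_0^{|s(w\mu)|}\frac{\varpi_\gamma((w\mu)_\ft+x\ee)}{\varpi_\gamma(w\mu)}\,dx .
\end{equation}
The number $e^{w\Lambda}(\gamma)$ depends only on the coset $W_\gamma w$. Averaging \eqref{Egamma} over $W_\gamma$ therefore gives
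$$E_\gamma(\tau)=-\pi\,v(\gamma)c_\gamma\sum_{w\in W}\eps(w)e^{w\Lambda}(\gamma)\,\varpi_\gamma(w\Lambda)J_\gamma(w\Lambda).$$
For $\gamma=1$ all summands equal $\varpi_\Phi(\Lambda)J_1(\Lambda)$. Both claims now follow from Lemma \ref{Jlemma}.
\end{proof}

Let $\ell_0$ be the least positive translation length in $\Gamma$. By Lemma \ref{volumes} we can fix $h>0$ with $\sum_{\{\gamma\}}v(\gamma)e^{-h\ell(\gamma)}<\infty$.

\begin{Lemma}\label{Hbounds}
For every irreducible $\tau$,
\begin{align}
|H(t,\tau)|&\le C\,\frac{\dim\tau}{\|\tau\|}\,t^{-1/2}e^{-\ell_0^2/8t+2h^2t},&&t>0,\label{Hsmall}\\
|H(t,\tau)|&\le C\dim\tau\cdot e^{-(t-1)s(\tau)^2},&&t\ge1.\label{Hlarge}
\end{align}
\end{Lemma}

\begin{proof}
In \eqref{orbhyp} we have $D(\gamma)\ge c$, since the eigenvalues of $\Ad\gamma$ on $\fg/\fz$ have modulus $e^{\alpha(a)}$ with $|\alpha(a)|\ge c\ell_0$. By Lemma \ref{span},
\begin{equation}\label{charbound}
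|\chi_{w\Lambda}(u)|\le C\dim\tau/\|\tau\| .
\end{equation}
For $\ell\ge\ell_0$ we have $\ell^2/4t\ge\ell_0^2/8t+h\ell-2h^2t$. Summing over $\gamma$ gives \eqref{Hsmall}.

By \eqref{dim}, $|\varpi_\gamma((w\Lambda)_\ft+i\nu\ee)|\le C(1+|\nu|+s_w)^{|\Phi^+|}\dim\tau$. So \eqref{orbell} and \eqref{smin} give
\begin{equation}\label{elllarge}
|K_{\rm ell}(t,\tau)|\le C\dim\tau\cdot t^{-1/2}e^{-(t-1)s(\tau)^2},\qquad t\ge1 .
\end{equation}
Together with \eqref{Klarge}, this proves \eqref{Hlarge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s(\tau)>0$. By Lemma \ref{Hbounds}, $\log T_\Ob(\tau)=I(\tau)+E(\tau)+R(\tau)$ with
$$R(\tau)=\frac12\int_0^\infty H(t,\tau)\,\frac{dt}t .$$

\emph{Step 1: the series.}
Let $W_\ee=\{w\in W:w\ee=\pm\ee\}$. For $\ell>0$ and $\mu\in P$ put
$$\Theta_\ell(\mu)=\frac1{2\ell\,|W_M|\,|W_\ee|}\sum_{\substack{\{\gamma\},\ \gamma=e^au\\ \ell(\gamma)=\ell}}\frac{v(\gamma)\kappa_\gamma}{D(\gamma)}\sum_{w\in W_\ee}\eps(w)\chi_{w\mu}(u).$$
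Then $\Theta_\ell(w\mu)=\eps(w)\Theta_\ell(\mu)$ for $w\in W_\ee$. By \eqref{singular} below, $\Theta_\ell$ is a finite sum of polynomials times unitary characters of $P$. Formula \eqref{orbhyp} gives
\begin{equation}\label{Hseries}
H(t,\tau)=\sum_\ell\frac{2\ell\,e^{-\ell^2/4t}}{\sqrt{4\pi t}}\sum_{w\in W}\eps(w)\Theta_\ell(w\Lambda)e^{-ts_w^2}.
\end{equation}
Recall that $\int_0^\infty(4\pi t)^{-1/2}e^{-\ell^2/4t-t\sigma^2}dt/t=e^{-\ell\sigma}/\ell$. If $s(\tau)\ge h$, then the choice of $h$ allows us to integrate term by term, and
\begin{equation}\label{series}
R(\tau)=\sum_\ell\sum_{w\in W}\eps(w)\,\Theta_\ell(w\Lambda)\,e^{-\ell s_w}
\end{equation}
converges absolutely. This proves (i).

\emph{Step 2: the exponent.}
We define $\ell_\Gamma$ as the least $\ell$ for which $\Theta_\ell$ does not vanish identically on $P$. To see that it exists, suppose that all $\Theta_\ell$ vanish. Then $K=K_{\rm ell}$ for every $\tau$, by \eqref{Hseries}. The left side is the Laplace transform of a discrete measure, and the right side is that of an absolutely continuous one. So both vanish, and $I(\tau)+E(\tau)=0$ whenever $s(\tau)>0$.

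Take a strictly dominant weight $\omega\ne\theta\omega$ that is trivial on $\Gamma\cap Z(G)$. By Lemma \ref{size}, $|I(\tau_{m\omega})|\ge c\,m^{|\Phi^+|+1}$. The same lemma gives $E(\tau_{m\omega})=O(m^{|\Phi^+|})$, because $\Phi_\gamma\ne\Phi$ for non-central $\gamma$. This is a contradiction.

\emph{Step 3: the upper bound.}
If $s(\tau)\ge h$, then \eqref{series}, \eqref{charbound} and \eqref{smin} give
$$|R(\tau)|\le C\,\frac{\dim\tau}{\|\tau\|}\,e^{-\ell_\Gamma(s(\tau)-h)}\sum_{\{\gamma\}}v(\gamma)e^{-h\ell(\gamma)}.$$
If $s_*\le s(\tau)\le h$, put $t_0=1+\log(1+\|\tau\|)/4h^2$. We use \eqref{Hsmall} on $(0,t_0]$ and \eqref{Hlarge} on $[t_0,\infty)$, and obtain
$$|R(\tau)|\le C\dim\tau\,\big(\|\tau\|^{-1/2}+\|\tau\|^{-s_*^2/4h^2}\big).$$
In this range $e^{-\ell_\Gamma s(\tau)}$ is bounded below. So the bound holds with $\eta=\min(\frac12,s_*^2/4h^2)$.

\emph{Step 4: optimality.}
Replacing $\ee$ by $-\ee$ if necessary, we may assume $s(\omega)>0$. Let $\mathcal C$ be the convex cone of strictly dominant vectors with $s>0$. By \eqref{smin}, no $s(w\Lambda)$ vanishes on $\mathcal C$. So each $s_w$ is the restriction to $\mathcal C$ of a linear form, and $s_w(\omega)\ge s(\omega)$. Two of these forms agree exactly when the elements lie in the same coset $W_\ee w$. Put
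$$F(\Lambda)=\sum_{w:\ s_w(\omega)=s(\omega)}\eps(w)\,\Theta_{\ell_\Gamma}(w\Lambda)\,e^{-\ell_\Gamma(s_w(\Lambda)-s(\Lambda))}.$$
With the $s_w$ read as linear forms, this is an exponential polynomial on $P$. Different cosets involve characters of different absolute values, and the trivial coset contributes $|W_\ee|\Theta_{\ell_\Gamma}\not\equiv0$. Hence $F\not\equiv0$.

The translates of $F$ span a finite-dimensional space, and $P\cap\mathcal C$ contains a translate of every finite subset of $P$. So $F(\Lambda)\ne0$ for some $\Lambda=\lambda+\rho\in P\cap\mathcal C$. By \eqref{series},
\begin{equation}\label{lead}
R(\tau_{\lambda+m\omega})\,e^{\ell_\Gamma s(\tau_{\lambda+m\omega})}=F(\Lambda+m\omega)+o(1).
\end{equation}
Indeed, the other $w$ and the larger lengths contribute a polynomial factor times a decaying exponential. The function $m\mapsto F(\Lambda+m\omega)$ is a nonzero pseudopolynomial. Its leading coefficient is a nonzero almost periodic function, so it does not tend to $0$.
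\end{proof}

The linearity of the $s_w$ also shows that $I$ and $E$ are pseudopolynomials in $m$ along such a ray, for large $m$. If the ray is trivial on $\Gamma\cap Z(G)$, then $I$ is a polynomial. This recovers \eqref{old}.

\begin{proof}[Proof of Corollary \ref{ratio}]
By Subsection \ref{L2},
$$\log T_\Ob^{(2)}(\tau)=I(\tau)=|\Gamma\cap Z(G)|\,E_1(\tau),$$
and Lemma \ref{size} gives its size. By \eqref{star} and Lemmas \ref{size} and \ref{span}, $E(\tau)=O(\dim\tau)$. Theorem \ref{main} gives $R(\tau)=O(\dim\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Use orthonormal coordinates in which the positive roots are $e_i\pm e_j$, $1\le i<j\le n+1$, and $\ee=e_{n+1}$. Then $\rho_M=(n-1,\dots,0,0)$. The group $W_\ee$ is generated by $W_M$ and by the sign change of the last two coordinates, which fixes $\rho_M$. So $\chi_{w\rho_M}=\eps(w)$ for $w\in W_\ee$.

Every hyperbolic element is conjugate into $\TT\exp\fa$, and all $\kappa_\gamma$ have the same sign. Hence $\Theta_\ell(\rho_M)\ne0$ for every translation length $\ell>0$, and $\ell_\Gamma=\ell_0$. On the given ray, $s(\tau(m))=m+\tau_{n+1}$ and each $\Lambda_i^2-\Lambda_j^2$ is $O(m)$. So $\chi_{w\Lambda}(u)=O(m^{n(n-1)/2})$, and \eqref{series} gives the upper bound.

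For the ray $(m,\dots,m)$ we have $\Lambda=(m+n,\dots,m+1,m)$. The main term in \eqref{lead} is
$$|W_\ee|\sum_{k=0}^n(-1)^ke^{-k\ell_0}\,\Theta_{\ell_0}(\mu_k(m)),$$
where $\mu_k(m)$ is obtained from $\Lambda$ by moving the entry $m+k$ to the last place. This is a pseudopolynomial on all of $\Z$, and it suffices to show that it is nonzero at $m=-1$.

At $m=-1$ the term $k=0$ of the sum is $\Theta_{\ell_0}(\rho_M)$. If $n\ge2$ and $k\ne0,2$, then both $1$ and $-1$ occur among the first $n$ entries of $\mu_k$, so the term vanishes. This leaves one further term, with $k=2$, or with $k=1$ if $n=1$. It involves only characters of dimension one, so its modulus is at most $e^{-\ell_0}|\Theta_{\ell_0}(\rho_M)|$. The sum is therefore nonzero.
\end{proof}

\begin{remark}
We do not claim that the leading term is nonzero on every ray. In $\HH^5$, for example, a geodesic with rotation angles $0$ and $\pi$ contributes nothing when the entries of $\Lambda$ are integers of the same parity.
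\end{remark}

\begin{remark}\label{wall}
For every irreducible $\tau$, including $\tau\cong\tau\circ\theta$,
$$\log T_\Ob(\tau)=I(\tau)+E(\tau)-\frac12\sum_{0<x_j<1}m_j\log x_j+O(\dim\tau).$$
To see this, split \eqref{defT} at $t=1$. On $(0,1]$ use \eqref{Hsmall}, and complete the elliptic integrals by \eqref{elllarge}; the terms with $s_w=0$ are half-integral powers of $t$ and contribute zero. On $[1,\infty)$ use Theorem \ref{count} and $\int_1^\infty e^{-tx}dt/t=-\log x+O(1)$ for $0<x<1$. Theorem \ref{count} also bounds the multiplicity of the eigenvalue $0$.
\end{remark}

\section{Torsion in cohomology}\label{cohom}

In this section we prove Theorem \ref{growth}. The tool is the equivariant Cheeger--M\"uller theorem of Bismut and Zhang \cite{BZ}. Lipnowski \cite{Lip} applied it to torsion in cohomology for actions of groups of prime order.

Choose a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite index. Put $F=\Gamma/\Gamma'$ and $Y=\Gamma'\bs X$. Then $V$ defines an acyclic $F$-equivariant flat bundle on $Y$, with an admissible metric $h^V$. On the fixed set $Y^g$ of $g\in F$ consider the $1$-form $\vartheta_g=\Tr\big(g\,(h^V)^{-1}\nabla h^V\big)$.

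Fix an $F$-invariant Morse function with an invariant gradient field satisfying Smale transversality \cite[\S1]{BZ}. Let $o_x$ be the orientation module of the unstable space at a critical point $x$. The Thom--Smale complex $C^\bullet=\bigoplus_xo_x\otimes L_x$ computes $H^\bullet(\Gamma',L)$, and $h^V$ gives a metric on $C^\bullet\otimes\R$. By \cite[Theorem 0.2]{BZ}, the logarithms of the equivariant analytic torsion and of the equivariant torsion of $C^\bullet\otimes\R$, both evaluated at $g$, differ by
\begin{equation}\label{BZ}
\int_{Y^g}\vartheta_g\wedge\psi_g+\sum_{x\in Y^g\ \rm critical}c(g,x)\Tr(g|V_x).
\end{equation}
The integrable current $\psi_g$ and the numbers $c(g,x)$ do not depend on the flat bundle.

\begin{Lemma}\label{theta}
We have $|\vartheta_g|\le C\rk L$.
\end{Lemma}

\begin{proof}
Near a point of $Y^g$, the element $g$ lifts to an elliptic element of $\Gamma$, which we conjugate to some $u\in\TT$. Up to a factor $\pm2$, the form $\vartheta_g$ is $A\mapsto\sum_i\Tr(\tau_i(u)\tau_i(A))$ on $\fp(u)$. As a linear form on $\fg(u)$ it vanishes on the derived algebra. The centre of $\fg(u)$ lies in $\fh$, so we need only consider $A=\ee$ in the case that $\ee$ is central in $\fg(u)$.

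In that case $u$ is not central in $G$, so by \eqref{star} it does not centralise $\fg_0$. Differentiate \eqref{singular} for $\Psi=\Phi$ and $Z=U+x\ee$ at $x=0$. This gives
$$|\Tr(\tau(u)\tau(\ee))|\le C\|\tau\|\max_w|\varpi_u(w\Lambda)|,$$
which is $O(\dim\tau)$ by Lemma \ref{span}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
By Lemma \ref{theta}, the expression \eqref{BZ} is $O(\rk L)$. Averaging over $g$ selects the $F$-invariant parts. With $A^\bullet=(C^\bullet)^F$ we obtain
\begin{equation}\label{inv}
\sum_i\log T_\Ob(\tau_i)=\sum_j(-1)^{j+1}\log|H^j(A^\bullet)|\pm\sum_j(-1)^j\log\covol A^j+O(\rk L).
\end{equation}
Here covolumes are taken in the real span.

By transfer, both $H^j(A^\bullet)$ and $H^j(\Gamma,L)$ map to $H^j(\Gamma',L)^F$ with kernel and cokernel annihilated by $|F|$. For $j\le\dim X$ all these groups are generated by $O(\rk L)$ elements, since $\Gamma$ is of type $FP_\infty$. So
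$$\log|H^j(A^\bullet)|=\log|H^j(\Gamma,L)|+O(\rk L).$$
In view of Corollary \ref{ratio}, it remains to show that the sum of covolumes in \eqref{inv} is $O(\rk L)$. Up to $O(\rk L)$, this sum is
\begin{equation}\label{cov}
\sum_x\frac{|F_x|}{|F|}(-1)^{\ind x}\log\covol(o_x\otimes L_x)^{F_x},
\end{equation}
where $F_x$ is the stabiliser of $x$.

Let $U$ be a fixed $F_x$-lattice with an invariant metric. The number $\log\covol(U\otimes L_x)^{F_x}$ is additive in $U$. Up to $O(\rk L)$ it depends only on $U\otimes\mathbb Q$: an isogeny between two choices has bounded exponent and bounded metric distortion, and so has the induced map on invariants. For $U=\Z[F_x/S]$ the number equals $f_S(x)+O(\rk L)$, where $f_S(x)=\log\covol L_x^S$.

The explicit form of Artin's induction theorem \cite[Theorem 15.4]{CR} gives the identity of characters
$$o_x=\sum_{S\subset S'\subset F_x}\frac{|S|}{|F_x|}\mob([S':S])\,o_x(g_{S'})\,\mathrm{Ind}_S^{F_x}1 .$$
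Here $S$ and $S'$ are cyclic, $g_{S'}$ generates $S'$, and $\mob$ is the M\"obius function. So \eqref{cov} equals
$$\frac1{|F|}\sum_{S\subset S'\subset F}|S|\mob([S':S])\sum_{x\in Y^{S'}\ \rm critical}(-1)^{\ind x}o_x(g_{S'})f_S(x)+O(\rk L).$$

Let $Y'$ be a component of $Y^{S'}$. It is a closed manifold of odd dimension, because $\dim\fp(u)$ is odd for $u\in\TT$. The sign $(-1)^{\ind x}o_x(g_{S'})$ is the parity of the index of $x$ as a critical point on $Y'$. So these signs add up to the Euler characteristic of $Y'$, which is zero.

Finally, $f_S$ is a smooth function on $Y^S$ with $df_S=\frac1{2|S|}\sum_{g\in S}\vartheta_g$. By Lemma \ref{theta} it varies by $O(\rk L)$ on $Y'$. Hence the inner sum is $O(\rk L)$, as required.
\end{proof}

\section{Some technical lemmas}\label{tech}

This section contains the proof of Proposition \ref{orb} and the three lemmas used above.

Let $\gamma=e^au$ with $a\in\fa$, $u=e^U$, $U\in\ft$. Let $\Psi$ be the root system of $\fz$. Thus $\Psi=\Phi$ if $a=0$ and $\Psi=\Phi_M$ otherwise, and in both cases $\Phi_\gamma\subset\Psi$. Put $\eps_\gamma=\prod_{\alpha\in\Phi_\gamma^+}e^{\alpha(U)/2}=\pm1$. Let $\chi^\Psi_\mu$ be the quotient in Weyl's character formula for $\Psi$; for $\Psi=\Phi_M$ it is $\chi_\mu$.

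Multiply that formula by its denominator and apply the differential operator $\varpi_\gamma(\partial)$. Since $\varpi_\gamma(\partial)\varpi_\gamma=|W_\gamma|\varpi_\gamma(\rho_\gamma)$, we get
\begin{equation}\label{singular}
\sum_{w\in W_\Psi}\eps(w)e^{w\mu(Z)}\varpi_\gamma(w\mu)=\eps_\gamma|W_\gamma|\,\varpi_\gamma(\rho_\gamma)\,\chi^\Psi_\mu(e^Z)\prod_{\alpha\in\Psi^+\setminus\Phi_\gamma}\sh_\alpha(Z)
\end{equation}
whenever $Z-U$ is central in $\fg(\gamma)$.

\begin{proof}[Proof of Proposition \ref{orb}]
First let $\gamma=e^au$ be arbitrary. Let $\ft'$ be a Cartan subalgebra of $\fk(\gamma)$ and $\fa'$ its centraliser in $\fp(\gamma)$. Then $\ft'\oplus\fa'$ is a Cartan subalgebra of $\fg$, and $u\exp\ft'$ fixes $\fa'$. If $\dim\fa'\ge2$, the integrand in \eqref{bismut} vanishes. Otherwise $\ft'$ is a Cartan subalgebra of $\fk$. After conjugation by $K$ we then have $\ft'=\ft$, $a\in\fa$ and $u\in\TT$. This proves the first claim.

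Now let $y\in i\ft$ and $Z=U+y$, and put $q^\perp=\frac12\dim\fp^\perp$. In the following products $\beta$ runs over the positive weights of the indicated space. The square root in $j_\gamma$ equals
$$(-1)^{q^\perp}\,\frac{\prod_{\fk^\perp}\sh_\beta(Z)}{\prod_{\fp^\perp}\sh_\beta(Z)}\prod_{\alpha\in\Psi^+\setminus\Phi_\gamma}\sh_\alpha(U)^{-1},$$
because this expression has the right square and is positive at $y=0$.

In \eqref{chi} the roots outside $\Psi$ come in pairs $\alpha,\theta\alpha$, and their factors cancel. For $\alpha\in\Phi_\gamma$ we have $\sh_\alpha(Z)=e^{\alpha(U)/2}\sh_\alpha(y)$, and these factors cancel against the denominators in the $\widehat A$-terms. Hence
$$j_\gamma(y)\chi(ue^y)=\frac{(-1)^{q+q^\perp+1}\eps_\gamma}{\prod_{\Psi^+\setminus\Phi_\gamma}\sh_\alpha(U)}\cdot\frac{\prod_{\fp(\gamma)}\beta(y)}{\prod_{\fk(\gamma)}\beta(y)}\sum_{w\in W}\eps(w)e^{w\Lambda(U+y)}.$$

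Let $n_\fk$ and $n_\fp$ be the numbers of positive weights of $\fk(\gamma)$ and of $\fp(\gamma)$, so that $n_\fk+n_\fp=|\Phi_\gamma^+|$. Put
$$b_\gamma=(2\pi)^{-n_\fp}\Big(|W_{\fk(\gamma)}|\prod_{\fk(\gamma)}\langle\beta,\rho_{\fk(\gamma)}\rangle\Big)^{-1}.$$
Weyl's integration formula replaces the integral over $i\fk(\gamma)$ by an integral over $i\ft$ with density $(2\pi)^{|\Phi_\gamma^+|}b_\gamma\prod_{\fk(\gamma)}\beta(y)^2$. The products of weights then combine to $\varpi_\gamma(y)$.

The polynomial $\varpi_\gamma$ is homogeneous and harmonic on $i\ft\oplus\fa$. So the heat flow in the directions $i\ft$ acts on it as the backward heat flow in the direction $\ee$. Completing the square, we find
$$\int_{i\ft}\varpi_\gamma(y)e^{\langle\mu,y\rangle-|y|^2/4t}dy=(4\pi t)^{\frac{\dim\ft}2}(2t)^{|\Phi_\gamma^+|}e^{t|\mu_\ft|^2}\sqrt{\frac t\pi}\int_\R\varpi_\gamma(\mu_\ft+i\nu\ee)e^{-t\nu^2}d\nu .$$
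Put
\begin{equation}\label{consts}
c_\gamma=\frac{(-1)^{q+q^\perp+1}\eps_\gamma b_\gamma}{2\pi\prod_{\Psi^+\setminus\Phi_\gamma}\sh_\alpha(U)},\qquad\kappa_\gamma=(-1)^{q+q^\perp+1}b_\gamma|W_\gamma|\varpi_\gamma(\rho_\gamma).
\end{equation}
Since $\dim\fg(\gamma)=\dim\ft+1+2|\Phi_\gamma^+|$, formula \eqref{bismut} becomes
$$O_\gamma(t)=c_\gamma\frac{e^{-\ell(\gamma)^2/4t}}{D(\gamma)}\sum_{w\in W}\eps(w)e^{w\Lambda}(u)\int_\R\varpi_\gamma\big((w\Lambda)_\ft+i\nu\ee\big)e^{-t(\nu^2+s_w^2)}d\nu .$$
For $a=0$ this is \eqref{orbell}. For $a\ne0$ we have $\Phi_\gamma\subset\Phi_M$, so the polynomial does not depend on $\nu$. Averaging over $W_M$ and using \eqref{singular} gives \eqref{orbhyp}. For real hyperbolic space and $a\ne0$ we have $\fz\cap\fp=\fa$. Thus $q^\perp=n_\fp=0$ and $\kappa_\gamma=(-1)^{n+1}$.
\end{proof}

\begin{Lemma}\label{Jlemma}
Let $\mu$ be regular, with $\fg_0$-component $\mu_0$, and let $\gamma\in\TT$. Then the function \eqref{J} satisfies $0\le J_\gamma(\mu)\le C|\mu_0|$. Moreover $J_1(\mu)\ge c|\mu_0|$.
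\end{Lemma}

\begin{proof}
The algebra $\fg(\gamma)$ has $\delta=1$. If $\ee$ is central in it, then $J_\gamma(\mu)=|s(\mu)|$. Otherwise $\ee$ lies in a simple ideal of $\fg(\gamma)$ with $\delta=1$. This ideal is contained in $\fg_0$, and equals $\fg_0$ if $\gamma=1$. The roots of the other ideals cancel in \eqref{J}. So it suffices to prove $J_1(\mu)\asymp|\mu|$ for the simple algebras with $\delta=1$, in any normalisation of the metric.

For $\mathfrak{so}(a,b)$ with $a+b=2n+2$ we refine the positivity argument of \cite[\S5]{BV}. Let $x_0>\dots>x_n\ge0$ be the absolute values of the coordinates of $\mu$, and put $x_{n+1}=0$. Then
$$(n+1)J_1(\mu)=\sum_{k=0}^n\int_0^{x_k}\Pi_k(x)\,dx=\sum_{k=0}^n\int_{x_{k+1}}^{x_k}Q_k(x)\,dx,$$
where
$$\Pi_k(x)=\prod_{j\ne k}\frac{x^2-x_j^2}{x_k^2-x_j^2},\qquad Q_k=\Pi_0+\dots+\Pi_k .$$
We have $Q_n=1$. For $k<n$, the polynomial $Q_k$ has degree at most $n$ in $x^2$. It equals $1$ at $x_0,\dots,x_k$ and $0$ at $x_{k+1},\dots,x_n$. Rolle's theorem places all $n-1$ zeros of its derivative with respect to $x^2$ outside $[x_{k+1}^2,x_k^2]$. So $Q_k$ increases from $0$ to $1$ on $[x_{k+1},x_k]$. All norms on polynomials of degree at most $2n$ are equivalent, so the mean of $Q_k$ on this interval is at least a constant $c_n>0$. Thus $c_nx_0\le(n+1)J_1(\mu)\le x_0$.

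For $\mathfrak{sl}_3(\R)$ let $x_1>x_2>x_3$ be the coordinates of $\mu$, with sum zero. The vector $\ee$ is $W$-conjugate to a multiple of $(-1,-1,2)$. Replacing $\mu$ by $-\mu$ if necessary, we may assume $x_2\ge0$. Let $d_k$ be the difference of the two coordinates other than $x_k$. Up to a positive constant, $J_1(\mu)$ is
$$\sum_{k=1}^3\int_0^{|x_k|}\frac{9x^2-d_k^2}{9x_k^2-d_k^2}\,dx=(x_1+x_2)\,\frac{x_1^2+4x_1x_2+x_2^2}{2x_1^2+5x_1x_2+2x_2^2}.$$
The last fraction lies in $[\frac12,\frac23]$, and $x_1+x_2\asymp|\mu|$.
\end{proof}

\begin{Lemma}\label{span}
Let $\Psi=\Phi_M$, or let $\Psi=\Phi_u$ where $u\in\TT$ does not centralise $\fg_0$. Then $|\varpi_\Psi(w\Lambda)|\le C\dim\tau/\|\tau\|$ for all $w\in W$.
\end{Lemma}

\begin{proof}
Let $\mathcal V\ne0$ be the span of the roots of $\fg_0$ outside $\Psi$. It is $\theta$-stable. Suppose that $\beta\in\Psi$ is not orthogonal to one of these roots $\alpha$. Then $\alpha+\beta$ or $\alpha-\beta$ is a root outside $\Psi$, so $\beta\in\mathcal V$. Thus every root of $\fg_0$ lies in $\mathcal V$ or in $\mathcal V^\perp$. As $\fg_0$ is simple, they all lie in $\mathcal V$. Hence some root $\alpha\notin\Psi$ has $|\langle w\Lambda,\alpha\rangle|\ge c\|\tau\|$, and we conclude by \eqref{dim}.
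\end{proof}

\begin{Lemma}\label{volumes}
For $r\ge0$ we have $\sum_{\{\gamma\}:\,\ell(\gamma)\le r}v(\gamma)\le Ce^{Cr}$.
\end{Lemma}

\begin{proof}
Let $\mathcal U_\gamma=\{g\in G:d(gK,\gamma gK)\le r+2\}$. Unfolding, and the volume growth of balls in $X$, give
$$\sum_{\{\gamma\}}\vol(\Gamma_\gamma\bs\mathcal U_\gamma)=\int_{\Gamma\bs G}\#\{\gamma\in\Gamma:d(gK,\gamma gK)\le r+2\}\,dg\le Ce^{Cr}.$$
If $\ell(\gamma)\le r$, then $\mathcal U_\gamma$ contains the preimage of the unit tube around the totally geodesic set of minimal displacement of $\gamma$. In nonpositive curvature the normal exponential map of this set does not decrease volume. So $\vol(\Gamma_\gamma\bs\mathcal U_\gamma)\ge c\,v(\gamma)$.
\end{proof}

\appendix
\section{Weights fixed by the Cartan involution}\label{app}

Here we prove Proposition \ref{counter}. Let $V_m=\Sym^m\C^2\otimes\overline{\Sym^m\C^2}$, $m\ge1$. Take a closed orientable hyperbolic $3$-manifold that contains an embedded orientable totally geodesic surface. Its first cohomology with coefficients in $V_m$ is nonzero for every $m$, as observed by Millson \cite{Mi}. Indeed, the surface group fixes a nonzero vector in $V_m$, while the Zariski dense groups of the complementary pieces fix none, and the claim follows from the Mayer--Vietoris sequence.

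By Agol's theorem \cite{Ag}, a finite cover $Y$ fibres over the circle with connected fibre $\Sigma$. By transfer, $H^1(Y,V_m)\ne0$. Lift $\pi_1Y$ to $\SL_2(\C)$, and let $\phi\colon\pi_1Y\to\Z$ be the class of the fibration.

The normal subgroup $\pi_1\Sigma$ is Zariski dense, so $H^0(\Sigma,V_m)=H^2(\Sigma,V_m)=0$. Let $f_m$ be the monodromy on $H^1(\Sigma,V_m)$. It preserves the cup product, so $|\det f_m|=1$. Put $P_m(z)=\det(1-zf_m)$. By the Wang sequence, $V_m\otimes z^\phi$ is acyclic exactly when $P_m(z)\ne0$. In particular $P_m(1)=0$. If $|z|=1$ and $P_m(z)\ne0$, then
$$T_Y(V_m\otimes z^\phi)=|P_m(z)|^{-1}.$$
This follows from the equality of analytic and Reidemeister torsion for unimodular representations \cite{Mu1} and Milnor's formula for the torsion of a mapping torus \cite{Mil}.

For $|z|=1$ consider the torsion-free cocompact lattice
$$\Gamma_z=\big\{\big(\gamma,\mathrm{diag}(z^{\phi(\gamma)},z^{-\phi(\gamma)})\big):\gamma\in\pi_1Y\big\}\subset\SL_2(\C)\times\SU(2).$$
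The representation $V_m\otimes\Sym^m\C^2$ has highest weight $m\lambda$ with $\lambda=\theta\lambda$. For odd $m$, its restriction to $\Gamma_z$ is the sum of the $V_m\otimes z^{j\phi}$ over odd $j$ with $|j|\le m$. Put
$$F_m(z)=\prod_{j\ \mathrm{odd},\ |j|\le m}P_m(z^j).$$
If $F_m(z)\ne0$, then $\tau_{m\lambda}$ is acyclic for $\Gamma_z$ and has torsion $|F_m(z)|^{-1}$.

Each $F_m$ is a nonzero Laurent polynomial that vanishes at all $m$-th roots of unity. So the following subsets of the unit circle are open and dense:
$$\{F_m\ne0\}\quad(m\text{ odd}),\qquad\bigcup_{m\ge k,\ m\ \rm odd}\big\{|F_m|<\exp(-e^m)\big\}\quad(k\ge1).$$
By Baire's theorem some $z$ lies in all of them, and $\Gamma_z$ has the required properties. \qed

\end{document}
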